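\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\dd{{\mathrm d}}
\newcommand\w{\wedge}
\newcommand\sm{\sigma}
\newcommand\Sm{\Sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The minimal sphere in the Atiyah--Hitchin manifold]{A short proof of the uniqueness of the minimal sphere\\ in the Atiyah--Hitchin manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this note, we give a short proof of a theorem of Tsai and Wang \cite[Theorem 3.7]{TW}: the zero section is the only closed minimal submanifold of dimension two or three in the Atiyah--Hitchin manifold. Their theorem settled a conjecture from \cite[p.262]{MW}. Its proof orders the four eigenvalues of the Hessian of the squared distance to the zero section. This requires series expansions of the metric and two results of Atiyah and Hitchin, one locating a trajectory of a planar system and the other giving the concavity of a metric coefficient \cite[Lemmas 10.1 and 10.10]{AH}.

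We keep the distance function as the barrier, but examine it only at a farthest point of the submanifold. Only the pairwise sums of the principal curvatures of a level set then matter. These sums can be read off from the defining ODE, and their positivity follows from one inequality, which we prove by a first derivative test. No series expansion, curvature computation, concavity estimate or stability property is needed. Apart from the existence of the metric, no result of \cite{AH} or \cite{TW} is assumed.

\section{The Atiyah--Hitchin manifold}

We follow the notation of \cite{TW}. The Atiyah--Hitchin manifold $M$ is the total space of the complex line bundle of degree $-4$ over $S^2$, and $\Sm$ is its zero section. The unit circle bundle has a co-frame $\sm^1,\sm^2,\sm^3$, with the last two defined up to a common sign, such that $\dd\sm^1=\sm^2\w\sm^3$ and cyclically. The metric and the area form of the unit sphere pull back to $(\sm^2)^2+(\sm^3)^2$ and $\sm^2\w\sm^3$.

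The Atiyah--Hitchin metric is the smooth metric on $M$ given away from $\Sm$ by
\begin{align}
g = \dd r^2 + a^2(\sm^1)^2 + b^2(\sm^2)^2 + c^2(\sm^3)^2 ~, \label{metric}
\end{align}
where $r$ is the distance to $\Sm$. The functions $a,b,c$ of $r$ are continuous on $[0,\infty)$ and smooth on $(0,\infty)$, where they solve
\begin{align}
a' &= \frac{a^2-(b-c)^2}{2bc} ~, &
b' &= \frac{b^2-(c-a)^2}{2ca} ~, &
c' &= \frac{c^2-(a-b)^2}{2ab} ~. \label{ODE}
\end{align}
At $r=0$, $(a,b,c)=(0,-m,m)$ for a constant $m>0$, so that $\Sm$ is a round sphere of radius $m$.

Since $g$ is positive definite, none of $a,b,c$ vanishes for $r>0$. By \eqref{ODE}, $a'\to2$ as $r\to0$. Together with the initial values, this fixes the signs:
\begin{align}
a>0 ~,\quad b<0 ~,\quad c>0 \qquad\text{for } r>0 ~. \label{sign}
\end{align}

\subsection{The equations for the products}

It follows from \eqref{ODE} that
\begin{align*}
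a'b+ab' = \frac{a^2-(b-c)^2+b^2-(c-a)^2}{2c} = a+b-c ~.
\end{align*}
Permuting $(a,b,c)$ cyclically, we have
\begin{align}
(ab)' &= a+b-c ~, & (bc)' &= b+c-a ~, & (ca)' &= c+a-b ~. \label{prod}
\end{align}
This is a rearrangement of the classical form of the system that is used to solve it by elliptic integrals; see \cite[(2.3)]{TW}.

\subsection{The level sets of the distance function}

On $M\setminus\Sm$, the gradient of $r$ is $\partial_r$, and thus
\begin{align}
\Hess(r) = \tfrac12\mathcal{L}_{\partial_r}g = k_1\,(a\sm^1)^2 + k_2\,(b\sm^2)^2 + k_3\,(c\sm^3)^2 ~, \label{hess}
\end{align}
where $k_1=a'/a$, $k_2=b'/b$ and $k_3=c'/c$ are the principal curvatures of the level sets of $r$. Their pairwise sums are the logarithmic derivatives of the three products in \eqref{prod}.

\section{Uniqueness of the minimal sphere}

\subsection{An estimate on the coefficient functions}

Set
\begin{align*}
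u = \frac{a-c}{b} ~.
\end{align*}
This function is continuous on $[0,\infty)$, and $u(0)=1$.

\begin{lem} \label{key}
For every $r>0$, $|u|<1$. Consequently, the three sums
\begin{align}
k_1+k_2 &= \frac{1+u}{a} ~, & k_2+k_3 &= \frac{1-u}{c} ~, & k_3+k_1 &= \frac{c+a-b}{ca} \label{sums}
\end{align}
are positive.
\end{lem}

\begin{proof}
By \eqref{prod}, $(b^2u)'=(ab-bc)'=2(a-c)=2bu$. This identity and the second equation of \eqref{ODE} give
\begin{align}
(u^2)' = \frac{4u^2}{b}\,(1-b') \qquad\text{and}\qquad b' = \frac{b^2}{2ca}\,(1-u^2) ~. \label{ub}
\end{align}
By \eqref{sign}, at any $r>0$ where $u^2\geq1$ we therefore have $b'\leq0$, and hence $(u^2)'<0$.

Suppose that $u^2(r_1)\geq1$ for some $r_1>0$. Since $u^2(0)=1$, the maximum of $u^2$ over $[0,r_1]$ is attained at a point of $(0,r_1]$. At that point $u^2\geq1$ and $(u^2)'\geq0$, a contradiction.

The formulas \eqref{sums} are the equations \eqref{prod} divided by $ab$, $bc$ and $ca$. Their positivity follows from $|u|<1$ and \eqref{sign}.
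\end{proof}

The inequality itself is due to Atiyah and Hitchin. It is equivalent to $b'>0$, which \cite{TW} quotes from \cite[ch.10 and 11]{AH}, and $u<1$ is the strict form of the bound quoted there from \cite[Lemma 10.1]{AH}. The middle formula of \eqref{sums} appears, in other variables, in the proof of \cite[Lemma 3.3]{TW}.

\subsection{Minimality of the zero section} \label{sec_cal}

For completeness, we check that $\Sm$ is minimal, using the calibration of \cite[Proposition 3.4]{TW}. The pull-back of the area form of $\Sm$ by the bundle projection is a smooth closed $2$-form on $M$. Away from $\Sm$ it equals $m^2\,\sm^2\w\sm^3$, and has comass $m^2/|bc|$. This is at most one, because $|bc|=m^2$ at $r=0$ and $(\log|bc|)'=k_2+k_3>0$. By Stokes' theorem, $\Sm$ has least area in its homology class. In particular, it is minimal.

\subsection{The farthest point argument}

Submanifolds below are immersed, connected and without boundary. They need not be orientable.

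\begin{thm}[Tsai--Wang] \label{main}
Let $N$ be a compact minimal submanifold of $M$ of dimension two or three. Then $N$ is two-dimensional, and $N=\Sm$.
\end{thm}

\begin{proof}
Let $p$ be a maximum point of $r|_N$, and suppose that $r(p)>0$. Then $T_pN$ is contained in the three-dimensional space $E=\ker(\dd r)_p$. Since $N$ is minimal,
\begin{align}
0 \geq \Delta^N(r|_N)(p) = \tr_{T_pN}\Hess(r) ~. \label{max}
\end{align}
If $\dim N=3$, then $T_pN=E$, and the trace is $k_1+k_2+k_3$ by \eqref{hess}. If $\dim N=2$, let $(\nu_1,\nu_2,\nu_3)$ be a unit normal of $T_pN$ in $E$, written in the orthonormal frame dual to $a\sm^1,b\sm^2,c\sm^3$. The trace is then
\begin{align*}
\sum_{i=1}^3 k_i\,(1-\nu_i^2) = \nu_1^2\,(k_2+k_3) + \nu_2^2\,(k_3+k_1) + \nu_3^2\,(k_1+k_2) ~.
\end{align*}
In both cases it is positive by Lemma \ref{key}, which contradicts \eqref{max}.

Hence $r$ vanishes on $N$, and $N$ is immersed in $\Sm$. This forces $\dim N=2$. By compactness the immersion $N\to\Sm$ is a covering map, and it is a diffeomorphism since $\Sm$ is simply connected.
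\end{proof}

Together with section \ref{sec_cal}, this proves \cite[Theorem 3.7]{TW} in full. The step \eqref{max} is the standard barrier principle in higher codimension; see \cite{JT}. Trinca \cite{Tr} used such hypersurface barriers for minimal submanifolds of the Gibbons--Hawking spaces.

\subsection{Stationary varifolds}

The proof in \cite{TW} also shows that $r^2$ is two-convex away from $\Sm$, and it is noted there that, by \cite{LS}, uniqueness holds among stationary integral varifolds. Theorem \ref{main} needs neither fact, but both follow from Lemma \ref{key}, again without a concavity estimate. The use of the first variation formula in (ii) is suggested in \cite[Section 2]{LS}.

\begin{prop}
\begin{enumerate}
\item[(i)] On $M\setminus\Sm$, the sum of any two of the four eigenvalues of $\Hess(r^2)$ is positive.
\item[(ii)] Let $V$ be a non-zero stationary $n$-varifold in $M$ with compact support, where $n\in\{2,3\}$. Then $n=2$, and $V$ is a constant multiple of $\Sm$.
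\end{enumerate}
\end{prop}

\begin{proof}
(i) The eigenvalues of $\frac12\Hess(r^2)=\dd r\otimes\dd r+r\Hess(r)$ are $1$, $rk_1$, $rk_2$ and $rk_3$. By Lemma \ref{key} and \eqref{ub}, $b'>0$. Thus $k_2<0$, and then $k_1,k_3>0$ by Lemma \ref{key}. Only the sum $1+rk_2$ remains to be checked. The function $|b|$ is decreasing, and $(ca)'>|b|$ by \eqref{prod} and \eqref{sign}. Integrating from $0$ gives $ca>r|b|$. Hence, by \eqref{ub},
\begin{align*}
-rk_2 = \frac{r|b|}{2ca}\,(1-u^2) < \frac12 ~.
\end{align*}

(ii) The function $r^2$ is smooth on $M$. Testing the stationarity of $V$ with its gradient, cut off outside a neighborhood of the support of $V$, gives
\begin{align*}
\int \tr_L\Hess(r^2)\,\dd V(p,L) = 0 ~.
\end{align*}
The trace over an $n$-plane $L$ is at least the sum of the $n$ smallest eigenvalues, so the integrand is positive for $p\notin\Sm$ by (i). For $p\in\Sm$, $\Hess(r^2)$ is twice the orthogonal projection onto the normal space of $\Sm$. There the integrand is non-negative, and vanishes only if $L\subset T_p\Sm$. It follows that $n=2$, and that $V$ is concentrated on the tangent planes of $\Sm$.

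Let $\mu$ be the weight measure of $V$. Stationarity now gives $\int\dv_\Sm X\,\dd\mu=0$ for every smooth vector field $X$ on $\Sm$. Every smooth function of mean zero on $\Sm$ is a divergence, so $\mu$ is a constant multiple of the area measure.
\end{proof}

We close with some remarks.
\begin{enumerate}
\item The proof of Theorem \ref{main} shows that $r$ has no positive interior local maximum on any minimal submanifold of dimension two or three. A compact one with boundary in $\{r\leq R\}$ is therefore contained in $\{r\leq R\}$.

\item Since $k_2<0$, the argument does not apply to curves. For closed geodesics of the Atiyah--Hitchin metric, see \cite{BM}.

\item The strong stability of $\Sm$ \cite[Proposition 3.1]{TW} is a separate, local statement. It is neither used nor reproved here.
\end{enumerate}

\end{document}
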